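# Three-loop QCD corrections to the lightest Higgs scalar boson mass from extra vector-like quark supermultiplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vector-like quark supermultiplets with large Yukawa couplings can add substantially to the lightest Higgs boson mass in supersymmetry. This contribution has previously been evaluated at one and two loops. I obtain it analytically at three loops, including non-logarithmic terms, at leading order in the Yukawa couplings and second order in $\alpha_s$. The squarks and gluino are taken to be degenerate and heavy compared to the new fermions. I calculate the three-loop matching of the Higgs self-coupling at the fermion threshold, and all terms by which the matching at the squark threshold differs from the known MSSM result, with exact dependence on squark mixing. The result includes a term involving both the top and the new Yukawa coupling, which is absent at lower orders in QCD. In representative cases the three-loop correction is comparable to or larger than the experimental error.

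## I. INTRODUCTION

The lightest Higgs boson mass of the Minimal Supersymmetric Standard Model (MSSM) can be raised by vector-like supermultiplets whose scalars are heavier than their fermions [1–4]. Martin [3] identified two such models, called QUE and QDEE, in which gauge coupling unification stays perturbative and the new Yukawa coupling has a fixed point near 1.05. Both contain a color-triplet weak doublet $\Phi$, a color-triplet weak singlet $\phi$, and their conjugates, with

$$W=M_\Phi\Phi\overline\Phi+M_\phi\phi\overline\phi+k_0H_u\Phi\overline\phi .\tag{1.1}$$

Let $M_\Phi=M_\phi=M_F$, and let the scalars have mass $M_S$. Define $x=M_S^2/M_F^2$, $k=k_0\sin\beta$, and $\xi_k=(A_k-\mu\cot\beta)/M_S$. For large $x$, the one-loop result of refs. [2,3] is

$$\Delta m_{h^0}^2=\frac{3v^2}{4\pi^2}k^4\left[\ln x-\frac56+P(\xi_k)\right],\qquad P(\xi)=\xi^2-\frac{\xi^4}{12},\tag{1.2}$$

with $v\approx174$ GeV.

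Nickel and Staub [5] found the two-loop corrections numerically in a model with a vector-like top partner, and two-loop results are available for general theories [6]. In the MSSM one more order is known, namely the three-loop QCD correction [7] and the corresponding matching condition for the Higgs self-coupling [8]; see ref. [9] for a review. The three-loop effective potential of a general theory has been reduced to basis integrals [10]. To my knowledge, however, no three-loop correction to eq. (1.2) has been evaluated.

Rescaling the MSSM result is not enough, because three-loop diagrams can contain two separate quark or squark loops. These make the answer depend on the number of flavors and on ratios of fermion masses. They also connect the top sector to the new sector, even when the two do not mix.

In this paper I calculate those diagrams and so extend eq. (1.2) to three loops. The approximations are as follows.

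- I keep terms of fourth order in the Yukawa couplings, through order $\alpha_s^2$. Electroweak loops and mixing between new and ordinary quarks are neglected, and the decoupling limit of the Higgs sector is assumed.
- All squark soft masses and the gluino mass equal $M_S$, in the $\overline{\rm DR}'$ scheme [11] at renormalization scale $Q=M_S$. The mixing parameters $\xi_k$ and $\xi_t$ (its top-squark analog) are real and independent. Holomorphic soft squared masses are at most of order $M_FM_S$.
- Terms suppressed by $v^2/M_F^2$ or $1/x$ are dropped.

Section II collects the published results that I use. The fermion and scalar thresholds are calculated in sections III and IV. The Higgs mass is given in section V, eqs. (5.5)–(5.10). Two appendices contain the necessary integrals.

## II. EFFECTIVE THEORIES AND KNOWN RESULTS

Between $M_F$ and $M_S$, the theory is the Standard Model plus the vector-like fermions, with $n=9$ quark flavors in both the QUE and QDEE models. From now on, $y$ and $k$ are the $\overline{\rm MS}$ top and new Yukawa couplings of this theory, and

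$$\kappa=1/16\pi^2,\qquad a=\kappa g_3^2 .\tag{2.1}$$

The Higgs potential contains $\frac12\lambda|H|^4$, so that $m_{h^0}^2=2\lambda v^2$ at tree level.

At the order considered, $H$ does not propagate in loops and its normalization is unchanged. Matching therefore amounts to comparing effective potentials. I write the loop part of the potential as $3\kappa U$. A term $c|H|^4$ in $U$ then shifts $\lambda$ by $6\kappa c$.

### A. The QCD potential

Let the quarks have field-dependent squared masses $f_i$, with $L_i=\ln(f_i/Q^2)$. Through three loops a diagram has at most two quark loops. Writing each of these as its massless value plus a remainder gives

$$U=\sum_if_i^2E_n(L_i)-\frac23a^2\sum_{i,j}Y(f_i,f_j),\tag{2.2}$$

where $Y$ is bilinear in the remainders. The case of one massive quark is given in eqs. (4.34)–(4.36) of ref. [12]:

$$E_n=\frac32-L+\frac43a\,(6L^2-16L+18)+a^2\left[e(L)+\frac43n\,e_f(L)\right],\tag{2.3}$$

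$$e=-72L^3+\frac{1076}3L^2+\left(\frac{32}3\zeta_3-\frac{7634}9\right)L+\frac{23821}{27}+32\zeta_3+\omega,\tag{2.4}$$

$$e_f=\frac43L^3-\frac{26}3L^2+\frac{71}3L-\frac{161}6-\frac{32}3\zeta_3,\tag{2.5}$$

$$Y(f,f)=f^2\left(-48L+\frac{232}3-96\zeta_3\right).\tag{2.6}$$

Here

$$\omega=\frac{176}{405}\pi^4+\frac{64}{27}\ln^22\,(\pi^2-\ln^22)-\frac{512}9{\rm Li}_4(1/2)\approx23.585 .\tag{2.7}$$

### B. Form of the matching at $M_S$

At leading power one can set $M_F=0$ when integrating out the superpartners. One new flavor is then a copy of the top quark, and the other two are massless. Only diagrams with two flavor loops distinguish this theory from the MSSM. They are either linear in $n$ or bilinear in the $f_i$. With $y_t\equiv y$, $y_k\equiv k$, and all couplings at $Q=M_S$, it follows that

$$\lambda=\lambda_{\rm tree}+6\kappa\Big\{\sum_{i=t,k}y_i^4\left[P+a\Lambda_1+a^2\Lambda_2+a^2(n-6)\Lambda_n\right]_{\xi=\xi_i}+2a^2y^2k^2\Lambda_s(\xi_t,\xi_k)\Big\}.\tag{2.8}$$

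The MSSM functions are [13]

$$\Lambda_1=\frac49\left(-12\xi-6\xi^2+14\xi^3+\frac12\xi^4-\xi^5\right),\tag{2.9}$$

and, from eqs. (11), (43) and (44) of ref. [8],

$$\begin{aligned}\Lambda_2={}&\frac{5873}{81}-\frac{1096}9\zeta_3-\omega+\left(\frac{848}9\zeta_3-\frac{13168}{81}\right)\xi-\left(\frac{134}{27}+\frac{220}3\zeta_3\right)\xi^2\\&+\left(\frac{14272}{81}-\frac{1004}9\zeta_3\right)\xi^3+{\cal O}(\xi^4).\end{aligned}\tag{2.10}$$

The functions that remain to be found are $Y(f_i,f_j)$, $\Lambda_n$ and $\Lambda_s$.

## III. THE VECTOR-LIKE FERMION THRESHOLD

### A. The diagram with two quark masses

This diagram is contained implicitly in the general results of ref. [10]. Here I derive a one-dimensional representation that is easy to expand. Work in units $Q=1$, and let $t$ be the squared Euclidean gluon momentum. One quark flavor contributes $ac_F$ to the gluon vacuum polarization, where

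$$c_F=-4\int_0^1dz\,w\ln(f+wt),\qquad w=z(1-z).\tag{3.1}$$

The remainder $\hat c=c_F-c_F|_{f=0}$ has the Mellin representation

$$\hat c=\int\frac{d\sigma}{2\pi i}\,g(\sigma)\left(\frac ft\right)^\sigma,\qquad g(\sigma)=-\frac{4\pi\,\Gamma(2-\sigma)^2}{\sigma\sin(\pi\sigma)\,\Gamma(4-2\sigma)},\tag{3.2}$$

with $0<{\rm Re}\,\sigma<1$. Near its poles,

$$g(1+\nu)=\frac4\nu(1+\nu+\ldots),\qquad g(2+\nu)=\frac4{\nu^2}\left[1-\frac\nu2+\frac{\nu^2}4-\left(\frac18+2\zeta_3\right)\nu^3+\ldots\right].\tag{3.3}$$

In $d=4-2\epsilon$ dimensions,

$$Y(f_i,f_j)=(d-1)\,{\cal N}\int dt\,t^{1-\epsilon}\,\hat c_i\hat c_j,\qquad{\cal N}=e^{\gamma_E\epsilon}/\Gamma(2-\epsilon),\tag{3.4}$$

with the pole subtracted. I split this integral at a large value of $t$, a standard device for bubble insertions [14]. The lower part can be done in four dimensions, and the upper part needs only the large-$t$ expansion.

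The dependence on the splitting point cancels in the sum, so its powers and logarithms can be dropped in each part. I write $\langle\cdots\rangle$ for an integral over $t$ with powers and logarithms of its cutoffs dropped. In the upper part, the same rule amounts to starting the integral at $t=1$.

At large $t$, Appendix B gives $\hat c=-4(1+2\epsilon+\ldots)f/t^{1+\epsilon}$. The upper part is therefore

$$\frac{16(3-2\epsilon)(1+4\epsilon)(1+\epsilon)}{3\epsilon}f_if_j=\left(\frac{16}\epsilon+\frac{208}3\right)f_if_j .\tag{3.5}$$

For the lower part, write $\hat c_j=(\hat c_j+4f_j/t)-4f_j/t$. The first term is given by eq. (3.2) with $1<{\rm Re}\,\sigma<2$. Parseval's formula, together with $\langle\hat c_i\rangle=4f_i(L_i+1)$, gives

$$\langle t\hat c_i\hat c_j\rangle=f_if_j\left[\int\frac{d\nu}{2\pi i}\,g(1+\nu)g(1-\nu)e^{\nu\eta}-16(L_i+1)\right].\tag{3.6}$$

Here $\eta=L_i-L_j$, the contour has $-1<{\rm Re}\,\nu<0$, and

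$$g(1+\nu)g(1-\nu)=-\frac{16\pi^3\nu\cos\pi\nu}{(1-\nu^2)(1-4\nu^2)\sin^3\pi\nu}.\tag{3.7}$$

Moving the contour to $\nu=i\tau$, with the double pole at the origin subtracted, I find

$$Y(f_i,f_j)=f_if_j\left[-24(L_i+L_j)+\frac{64}3+3\psi(\eta)\right],\tag{3.8}$$

$$\psi(\eta)=\int_{-\infty}^\infty\frac{d\tau}{2\pi}\left[\frac{K(\tau)\cos\eta\tau}{(1+\tau^2)(1+4\tau^2)}-\frac{16}{\tau^2}\right],\qquad K=\frac{16\pi^3\tau\cosh\pi\tau}{\sinh^3\pi\tau}.\tag{3.9}$$

Equations (2.2) and (3.8) hold for any quark masses. They therefore also cover $M_\Phi\ne M_\phi$ and additional Yukawa couplings.

Two expansions are needed. Near each integer $m$, $\pi^3\cos\pi\nu/\sin^3\pi\nu=(\nu-m)^{-3}+{\cal O}(\nu-m)$, so residue sums are elementary. They give

$$\int\frac{d\tau}{2\pi}\left[\frac K{1+c\tau^2}-\frac{16}{\tau^2}\right]=8-16\zeta_3\quad(c=1),\qquad16-28\zeta_3\quad(c=4).\tag{3.10}$$

For $c=0$, integration by parts gives $-8$. Partial fractions then yield

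$$\psi(0)=\frac{56}3-32\zeta_3,\qquad\psi''(0)=\frac83-4\zeta_3,\qquad\psi''''(0)=3\zeta_3-\frac{10}3 .\tag{3.11}$$

The first of these reproduces eq. (2.6). For $f_i\ll f_j$, the poles of eq. (3.6) at $\nu=0$ and $\nu=1$ give

$$Y=f_if_j\left(\frac{64}3-48L_j\right)+f_i^2\left(\frac43\eta^3-\frac{26}3\eta^2+\frac{302}9\eta-\frac{1765}{27}\right)+\ldots .\tag{3.12}$$

### B. Matching onto the Standard Model

Let $M_\Phi=M_\phi=M_F$ be $\overline{\rm MS}$ masses at $Q=M_F$, and define $\rho=k^2|H|^2/M_F^2$. The three heavy flavors have squared masses $M_F^2$ and $M_F^2e^{\pm\theta}$, where

$$2\cosh\theta=2+\rho,\qquad\theta^2=\rho-\rho^2/12+\ldots .\tag{3.13}$$

**Terms of order $k^4$.** For any function $G(L)$, the coefficient of $\rho^2$ in $G(\theta)+G(-\theta)$ is $(G''''-G'')/12$ at $L=0$. For $G=e^{2L}E_9$ this is

$$E_9+\frac73E_9'+\frac{23}{12}E_9''+\frac23E_9'''=-\frac56+\frac{44}9a+a^2\left(-\frac{109}{27}-\frac{640}9\zeta_3+\omega\right).\tag{3.14}$$

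In units of $M_F^2$, the heavy flavors have $\sum f_j=3+\rho$ and $\sum f_jL_j=2\rho+\rho^2/6+\ldots$. Also,

$$\sum_{i,j}f_if_j\psi(\eta)=(3+\rho)^2\psi(0)+2[\psi(2\theta)-\psi(0)]+2(2+\rho)[\psi(\theta)-\psi(0)].\tag{3.15}$$

The $Y$ terms in eq. (2.2) thus contribute to the coefficient of $\rho^2$ an amount

$$-\frac23a^2\left[-120+\frac{64}3+3\psi+\frac32\psi''+\frac92\psi''''\right]_{\eta=0}=a^2\left(\frac{322}9+59\zeta_3\right).\tag{3.16}$$

**Terms of order $y^2k^2$.** The first term of eq. (3.12) contributes $a^2f_t\sum_jf_j(64L_j-256/9)$ to $U$. Its quartic part is $\frac{896}9a^2y^2k^2|H|^4$.

**Terms of order $y^4$.** Combining eqs. (2.5) and (3.12), each heavy flavor adds

$$\frac43a^2f_t^2\left(-\frac{89}9L_t+\frac{2081}{54}-\frac{32}3\zeta_3\right)\tag{3.17}$$

to the six-flavor potential. A rescaling $f_t\to(1+\delta)f_t$ changes the one-loop term by $\delta f_t^2(2-2L_t)$. The logarithm in eq. (3.17) therefore fixes $\delta=\frac{178}{27}a^2$ per flavor. This agrees with the known mass decoupling constant $\frac{89}{432}(\alpha_s/\pi)^2$ [15]. What remains of eq. (3.17) shifts $\lambda$.

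The matching conditions at $Q=M_F$ are then $a_{\rm SM}=a$ to the accuracy needed, $y_{\rm SM}^2=y^2(1+\frac{178}9a^2)$, and

$$\begin{aligned}\lambda_{\rm SM}=\lambda+6\kappa\Big\{&k^4\left[-\frac56+\frac{44}9a+a^2\left(\frac{857}{27}-\frac{109}9\zeta_3+\omega\right)\right]\\&+\frac{896}9a^2y^2k^2+a^2y^4\left(\frac{3094}{27}-\frac{128}3\zeta_3\right)\Big\}.\end{aligned}\tag{3.18}$$

## IV. THE SQUARK AND GLUINO THRESHOLD

### A. Diagrams with two flavor loops

Now use units $Q=M_S=1$. A flavor with quark squared mass $f$ has squark squared masses $s_\pm=1+f\pm\xi\sqrt f$. Keep the auxiliary field $D$, so that quartic squark interactions appear as $D$ exchange and flavor lines are continuous.

One-point color tadpoles vanish. A three-loop diagram with two flavor loops is therefore a ring of two one-loop self-energies of the gluon, gluino or $D$ field. These self-energies are the current correlators of general gauge mediation [16], and I use that organization here.

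With $D_\pm=zs_\pm+(1-z)f+wt$, the subtracted self-energies per flavor are

$$\begin{aligned}c_1&=c_F+c_S,&c_S&=-\frac12\sum_\pm\int_0^1dz\,(1-4w)\ln(s_\pm+wt),\\
c_{1/2}&=-\sum_\pm\int_0^1dz\,z\ln D_\pm,&c_0&=-\int_0^1dz\,\ln[zs_++(1-z)s_-+wt],\\
c_B&=-\sqrt f\int_0^1dz\,\ln(D_+/D_-).\end{aligned}\tag{4.1}$$

Here $c_1$ belongs to the gluon and $c_0$ to the $D$ field. The functions $c_{1/2}$ and $c_B$ correct the gluino kinetic and mass terms.

Let $C$ denote the sum of each $c$ over flavors. The rings are generated by the determinant

$$\frac43\int t\,dt\left\{3\ln(1+aC_1)+\ln(1+aC_0)-2\ln\left[(1+aC_{1/2})^2+\frac{(1+aC_B)^2}t\right]\right\}.\tag{4.2}$$

With $r=1+t$, its first- and second-order terms are

$$U_2=\frac43a\int t\,dt\left[3C_1+C_0-\frac4r\left(tC_{1/2}+C_B\right)\right],\tag{4.3}$$

$$U_3=-\frac23a^2\int t\,dt\left\{3C_1^2+C_0^2-\frac4{r^2}\left[t(t-1)C_{1/2}^2+4tC_{1/2}C_B-(t-1)C_B^2\right]\right\}.\tag{4.4}$$

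Writing $C=nc^{(0)}+\sum_i(c_i-c^{(0)})$, where $c^{(0)}$ is the value at $f=0$, separates $\Lambda_n$ from $\Lambda_s$. Only terms of second order in the $f_i$ are needed. I divide the integral at $t_1$ and $t_2$, with $f\ll t_1\ll1\ll t_2$.

**Low momenta, $t<t_1$.** Only $c_F$ varies on the scale $f$. The squark loop $c_S$ vanishes at $t=f=0$, so the matching of $g_3$ has no term proportional to $n$. The $f^2$ coefficients of $\langle t\hat c\rangle$ and $\langle t\hat c\ln t\rangle$ are the residues of $g(2+\nu)e^{\nu L}/\nu$ and $g(2+\nu)e^{\nu L}/\nu^2$:

$$T_0=2L^2-2L+1,\qquad T_1=\frac23L^3-L^2+L-\frac12-8\zeta_3 .\tag{4.5}$$

**Intermediate momenta.** The integrand can be expanded in $f$ and integrated in four dimensions. Appendix A lists the expansions and all of the integrals.

**High momenta, $t>t_2$.** This region must be treated in dimensional reduction, with counterterms. Appendix B shows that it gives nothing to $\Lambda_s$. Its remaining contribution per flavor is

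$$\frac43af^2\left[(4-10na)(2-2L+2P)+(4-34na)\left(1-\xi^2+\frac{\xi^4}6\right)+(-4+20na)\left(2\xi-\frac{\xi^3}3\right)\right].\tag{4.6}$$

### B. Two-loop check

In units of $\frac43af^2$, the low region of eq. (4.3) gives $3T_0$. The intermediate region gives

$$7-6L+4\xi L-2\xi^2-\frac23\xi^3-\frac16\xi^4 .\tag{4.7}$$

Write the effective-theory squared mass as $f[1+\frac43a(\Delta_1+na\Delta_2)]$, omitting $n$-independent two-loop terms. After the order-$a$ part of eq. (4.6) is added, the total must equal

$$6L^2-16L+18+\Delta_1(2-2L+2P)+\frac34\Lambda_1 .\tag{4.8}$$

The logarithms give $\Delta_1=2-2\xi$, which is eq. (38) of ref. [8] and confirms the sign convention for $\xi$. The constants then reproduce all five coefficients in eq. (2.9).

### C. Dependence on the number of flavors

The low and intermediate regions contribute $-\frac43na^2f^2(I_{\rm low}+I_b+I_g)$ to eq. (4.4). Let $c^{(p)}$ be the coefficient of $f^p$. Using $c_F^{(0)}=\frac{10}9-\frac23\ln t$,

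$$I_{\rm low}=\frac{10}3T_0-2T_1=-\frac43L^3+\frac{26}3L^2-\frac{26}3L+\frac{13}3+16\zeta_3 .\tag{4.9}$$

The gluon and $D$-field part is

$$\begin{aligned}I_b&=\left\langle t\left(3c_1^{(2)}c_1^{(0)}+c_0^{(2)}c_0^{(0)}\right)\right\rangle\\&=\frac{208}9L-\frac{1916}{27}+14\zeta_3+(8-7\zeta_3)\xi^2-\frac43\xi^4 .\end{aligned}\tag{4.10}$$

The gluino part is

$$\begin{aligned}I_g&=-4\left\langle\frac{t^2}{r^2}c_{1/2}^{(0)}\left[(t-1)c_{1/2}^{(2)}+2c_B^{(2)}\right]\right\rangle\\&=-\frac{26}3L-\frac{113}9+\left(\frac{520}9-\frac83L\right)\xi+\frac{34}3\xi^2-\frac{64}9\xi^3-\frac{47}{18}\xi^4 .\end{aligned}\tag{4.11}$$

Adding the $n$-dependent part of eq. (4.6), the total in units of $\frac43na^2f^2$ is

$$\frac43L^3-\frac{26}3L^2+\left(\frac{128}9+\frac83\xi\right)L+\frac{680}{27}-30\zeta_3-\frac{160}9\xi+\left(7\zeta_3-\frac{16}3\right)\xi^2+\frac49\xi^3-\frac{\xi^4}{18}.\tag{4.12}$$

This must equal $e_f(L)+\Delta_2(2-2L+2P)+\frac34\Lambda_n$. The $L^3$ and $L^2$ terms agree with eq. (2.5), as they must. The single logarithm gives $\Delta_2=\frac{85}{18}-\frac43\xi$, and the constant gives

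$$\Lambda_n=\frac{4598}{81}-\frac{232}9\zeta_3-\frac{544}{27}\xi+\left(\frac{28}3\zeta_3-\frac{532}{27}\right)\xi^2+\frac{112}{27}\xi^3+\frac{79}{81}\xi^4-\frac8{27}\xi^5 .\tag{4.13}$$

### D. Terms connecting two different flavors

For the part of eq. (4.4) that is bilinear in the remainders, the low region is identical in the full and effective theories. The rest of the effective-theory diagram is the constant $208/3$ of eq. (3.5). The rest of the full-theory diagram is the intermediate region, evaluated with the coefficients $c^{(1)}$. The results for two flavors with mixing parameters $\xi$ and $\xi'$ are in Table I.

| Structure | Gluon and $D$ field | Gluino |
|---|---|---|
| $1$ | $144+36\zeta_3$ | $64$ |
| $\xi+\xi'$ | $0$ | $-64$ |
| $\xi\xi'$ | $0$ | $64-32\zeta_3$ |
| $\xi^2+\xi'^2$ | $12+7\zeta_3$ | $16\zeta_3-48$ |
| $\xi\xi'(\xi+\xi')$ | $0$ | $48-32\zeta_3$ |
| $\xi^2\xi'^2$ | $-4-7\zeta_3$ | $40-24\zeta_3$ |

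*Table I. The intermediate-region integral in eq. (4.4), in units of $-\frac23a^2ff'$, for each ordered pair of flavors.*

Taking the difference between the two theories,

$$\begin{aligned}\Lambda_s(\xi,\xi')=-\frac23\Big[&\frac{416}3+36\zeta_3-64(\xi+\xi')+(64-32\zeta_3)\xi\xi'+(23\zeta_3-36)(\xi^2+\xi'^2)\\&+(48-32\zeta_3)\xi\xi'(\xi+\xi')+(36-31\zeta_3)\xi^2\xi'^2\Big].\end{aligned}\tag{4.14}$$

## V. CORRECTIONS TO THE LIGHTEST HIGGS SCALAR BOSON MASS

It remains to run between the two thresholds. With a dot denoting $d/d\ln Q^2$, the required equations are [12,17]

$$\dot a=-\beta_na^2,\qquad\dot y_i^2=-y_i^2(8a+\gamma_na^2),\tag{5.1}$$

$$\dot\lambda=-6\kappa\Big[\sum y_i^4\Big(1+\frac{16}3a+\alpha_na^2\Big)-32a^2\Big(\sum y_i^2\Big)^2\Big],\tag{5.2}$$

where $\dot y_i^2$ is the derivative of $y_i^2$, and

$$\beta_n=11-\frac23n,\qquad\gamma_n=\frac{404}3-\frac{40}9n,\qquad\alpha_n=\frac{914}9-\frac{20}3n-\frac{32}3\zeta_3 .$$

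The flavor structure of the last term in eq. (5.2) follows from the logarithms in eq. (3.8). With $\ell=\ln x$ and couplings on the right side evaluated at $M_F$,

$$y_i^4(M_S)=y_i^4\left\{1-16a\ell+a^2\left[(128+8\beta_n)\ell^2-2\gamma_n\ell\right]\right\},\tag{5.3}$$

$$\begin{aligned}\frac{\lambda(M_F)-\lambda(M_S)}{6\kappa}={}&\sum y_i^4\Big\{\ell+a\Big(\frac{16}3\ell-8\ell^2\Big)+a^2\Big[\alpha_n\ell-\Big(\frac{128+8\beta_n}3+\gamma_n\Big)\ell^2\\&\qquad+\frac{128+8\beta_n}3\ell^3\Big]\Big\}-32a^2\ell\Big(\sum y_i^2\Big)^2 .\end{aligned}\tag{5.4}$$

Now combine eqs. (2.8), (3.18), (5.3) and (5.4) for $n=9$. Subtract the MSSM result ($n=6$, $k=0$) with the same $M_S$, $\xi_t$, and Standard Model gauge and Yukawa couplings. Corrections from below $M_F$ cancel in this difference at the order considered. The main result is

$$\boxed{\;\Delta m_{h^0}^2=\frac{3v^2}{4\pi^2}\left[k^4\left(F_0+aF_1+a^2F_2\right)+a^2y^2k^2F_{tk}+a^2y^4F_{tt}\right]\;}\tag{5.5}$$

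with $a$, $y$ and $k$ evaluated at $Q=M_F$. The first three coefficients depend on $\xi_k$:

$$F_0=\ell-\frac56+P,\tag{5.6}$$

$$F_1=-8\ell^2+\left(\frac{16}3-16P\right)\ell+\frac{44}9+\Lambda_1,\tag{5.7}$$

$$\begin{aligned}F_2={}&56\ell^3+\left(168P-\frac{452}3\right)\ell^2+\left(\frac{86}9-\frac{32}3\zeta_3-\frac{568}3P-21\Lambda_1\right)\ell\\&+\frac{857}{27}-\frac{109}9\zeta_3+\omega+\Lambda_2+3\Lambda_n .\end{aligned}\tag{5.8}$$

The mixed coefficient is

$$F_{tk}=-64\ell+\frac{896}9+2\Lambda_s(\xi_t,\xi_k).\tag{5.9}$$

The last coefficient depends on $\xi_t$:

$$\begin{aligned}F_{tt}={}&-\frac{16}3\ell^3+\left(\frac{56}3-16P\right)\ell^2+\left(\frac{80}3P+2\Lambda_1-\frac{536}9\right)\ell\\&-\frac{356}9P+\frac{3094}{27}-\frac{128}3\zeta_3+3\Lambda_n .\end{aligned}\tag{5.10}$$

Equation (5.6) reproduces eq. (1.2). Equation (5.7) is an analytic form of a correction accessible to existing two-loop methods [5,6]. Equations (5.8)–(5.10) are the new three-loop terms.

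The functions $F_{tk}$ and $F_{tt}$ are exact in the mixing parameters and do not rely on the three-loop MSSM calculation. The same exactness holds for $F_2$, except that $\Lambda_2$ is given in ref. [8] only through order $\xi^3$. I have not calculated its higher powers.

The fixed point of $A_k$ favors small mixing [3]. For $\xi_t=\xi_k=0$, the constant $\omega$ cancels between the two thresholds, and

$$F_2=56\ell^3-\frac{452}3\ell^2+\left(\frac{86}9-\frac{32}3\zeta_3\right)\ell+\frac{22238}{81}-\frac{1901}9\zeta_3,\tag{5.11}$$

$$F_{tk}=-64\ell-\frac{256}3-48\zeta_3,\tag{5.12}$$

$$F_{tt}=-\frac{16}3\ell^3+\frac{56}3\ell^2-\frac{536}9\ell+\frac{2564}9-120\zeta_3 .\tag{5.13}$$

Table II evaluates these formulas. Its last column is the three-loop part of eq. (5.5) divided by $2m_{h^0}$, for $k=1$, $y=0.85$, $\alpha_s=0.085$ and $m_{h^0}=125.2$ GeV.

| $x$ | $F_0$ | $F_1$ | $F_2$ | $F_{tk}$ | $F_{tt}$ | Three-loop shift (GeV) |
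|---|---|---|---|---|---|---|
| 10 | 1.47 | −25.2 | −102 | −290 | 37 | −0.12 |
| 30 | 2.57 | −69.5 | 470 | −361 | −56 | +0.08 |
| 100 | 3.77 | −140.2 | 2280 | −438 | −259 | +0.77 |

*Table II. Coefficients in eq. (5.5) for vanishing squark mixing.*

For comparison, the experimental uncertainty in $m_{h^0}$ is 0.11 GeV [18]. At $x=10$, the mixed term $F_{tk}$ is the largest three-loop QCD contribution. At such moderate $x$, a full prediction should also include the $1/x$ terms at one and two loops, which can be taken from refs. [3,5,6].

## VI. OUTLOOK

I have extended the vector-like quark contribution to the lightest Higgs boson mass to three loops in QCD. The main findings are:

- The QUE and QDEE models now have three-loop matching conditions at the same order in the couplings as the MSSM condition of ref. [8], for degenerate superpartners. These are eqs. (2.8), (3.18), (4.13) and (4.14). They can be used with the full renormalization group equations to resum logarithms.
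- The fermion threshold follows from eqs. (2.2) and (3.8) for arbitrary vector-like masses. It applies equally to models without supersymmetry.
- The top and vector-like contributions cease to be additive in QCD at three loops. Their cross term is negative for small mixing, and can dominate the three-loop QCD correction.

Three-loop terms with additional Yukawa couplings are not included. Since $k$ and $y$ are comparable to $g_3$, those terms may be as large as the ones found here. They, and the $1/x$ corrections at three loops, remain to be calculated.

## Appendix A: Expansions and integrals for intermediate momenta

Define $u=\ln r$ and

$$b=-\int_0^1dz\,\ln(1+wt),\qquad\bar b=-\int_0^1dz\,(1-4w)\ln(1+wt),\qquad b_j=(-1)^j(j-1)!\int_0^1\frac{dz}{(1+wt)^j}.\tag{A.1}$$

Integration by parts in $z$ gives

$$3\bar b=\left(1+\frac4t\right)b+\frac23,\quad(t+4)b_1=2b-4,\quad(t+4)b_2=2-2b_1,\quad(t+4)b_3=-2-6b_2 .\tag{A.2}$$

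Expanding eqs. (3.1) and (4.1) through order $f^2$ at fixed $t$,

$$c_F=\frac{10}9-\frac23\ln t-\frac{4f}t+\frac{f^2}{t^2}(4\ln t-4L+2),\tag{A.3}$$

$$c_S=\bar b+\frac ft\left[2b+\xi^2(1+b_1)\right]+\frac{f^2}t\left[1+b_1+\xi^2(b_2-1)+\frac{\xi^4}{12}(b_3+2)\right],\tag{A.4}$$

$$c_0=b+f\left[b_1+\xi^2\frac{1+b_1}t\right]+f^2\left[\frac{b_2}2+\xi^2\frac{b_2-1}t+\xi^4\left(\frac1{6t}+\frac{b_2-1}{2t^2}\right)\right],\tag{A.5}$$

$$\begin{aligned}c_{1/2}={}&2+\frac1t-\frac{r^2u}{t^2}+f\left[-\frac{2u}t+\xi^2\frac{t-u}{t^2}\right]\\&+\frac{f^2}{r^2}\left[2u+t+\frac12-L-\xi^2(t+2)+\frac{\xi^4}{12}(2t+3)\right],\end{aligned}\tag{A.6}$$

$$c_B=-\frac{2\xi fu}t+\frac{f^2}{r^2}\left[2\xi(2u+t-L)-\frac{\xi^3}3(t+2)\right].\tag{A.7}$$

**Bosonic integrals.** Pure powers of $t$ and $\ln t$ have zero finite part. For other functions $G$, the integral $\langle t^{\nu_0-1}G\ln^pt\rangle$ is $p!$ times the coefficient of $(\nu-\nu_0)^p$ in the Mellin transform $\int_0^\infty dt\,t^{\nu-1}G$. With $R=\Gamma(1-\nu)^2/\Gamma(2-2\nu)$, the transforms are

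$$b\to-\frac{\pi R}{\nu\sin\pi\nu},\qquad\bar b\to-\frac{\pi R}{\nu(3-2\nu)\sin\pi\nu},\qquad b_j\to(-1)^j\Gamma(\nu)\Gamma(j-\nu)R .\tag{A.8}$$

Therefore

$$\begin{gathered}\langle b\rangle=\langle b_1/t\rangle=\langle b_3\rangle=-2,\qquad\langle b/t\rangle=-4,\qquad\langle b_2/t\rangle=1,\\
\langle b_1\rangle=\langle b_2\rangle=\langle b_2\ln t\rangle=\langle b_3\ln t\rangle=0,\qquad\langle b_1\ln t\rangle=4\zeta_3,\\
\langle\bar b\rangle=-6,\qquad\langle\bar b/t\rangle=-\frac{52}{27},\qquad\langle\bar b\ln t/t\rangle=\frac23\zeta_3-\frac{320}{81}.\end{gathered}\tag{A.9}$$

For products, substitute $t=4\sinh^2(\chi/2)$, so that $b_1=-\chi/\sinh\chi$. This gives

$$\langle b_1^2\rangle=7\zeta_3,\qquad\langle tb_1^2\rangle=-12\zeta_3,\qquad\langle b_1^2/t\rangle=3-\frac74\zeta_3 .\tag{A.10}$$

Equation (A.2) then implies

$$\langle bb_1\rangle=8\zeta_3,\qquad\langle bb_1/t\rangle=2,\qquad\langle bb_2\rangle=-7\zeta_3,\qquad\langle(b-2)^2/t\rangle=12+4\zeta_3 .\tag{A.11}$$

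The only other product that occurs is $\langle bb_2/t\rangle$, and it cancels in the $\xi^4$ term of eq. (4.10).

As an example, the $\xi^0$ term of $I_b$ is the sum of four pieces:

$$\begin{aligned}3\langle tc_F^{(2)}\bar b\rangle&=\frac{208}9L-\frac{1592}{27}+8\zeta_3,&3\langle tc_S^{(2)}c_F^{(0)}\rangle&=-8\zeta_3,\\3\langle tc_S^{(2)}\bar b\rangle&=8\zeta_3-10,&\langle tc_0^{(2)}b\rangle&=6\zeta_3-2 .\end{aligned}\tag{A.12}$$

**Gluino integrals.** Note that $t^2c_{1/2}^{(0)}/r^2=2-3/r+1/r^2-u$. After partial fractions, only the following are needed:

$$\begin{gathered}\langle u^p/r^m\rangle=\frac{p!}{(m-1)^{p+1}}\quad(m\ge2),\qquad\langle u^p/r\rangle=0,\qquad\langle u\rangle=1,\\
\langle u/(tr)\rangle=\zeta_2,\qquad\langle u^2/(tr)\rangle=2\zeta_3,\qquad\langle u^2/t^2\rangle=2\zeta_2 .\end{gathered}\tag{A.13}$$

All cutoffs are in the variable $t$, which is why $\langle u\rangle$ is nonzero.

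## Appendix B: The high-momentum region

Let $A(s)$ and $B(s,s')$ be the Euclidean one- and two-point integrals in $d$ dimensions, with the factor $\kappa$ removed, so that $A(s)=s(-1/\epsilon+\ln s-1)+{\cal O}(\epsilon)$. Write $A_\pm=A(s_\pm)$ and $\bar A=(A_++A_-)/2$.

In dimensional reduction, the weight 3 in eq. (4.2) splits into $d-1$ for gluons and $2\epsilon$ for $\epsilon$-scalars. The unsubtracted self-energies are

$$\begin{aligned}c_0&=B(s_+,s_-),\qquad c_B=\sqrt f\,[B(s_+,f)-B(s_-,f)],\\
c_{1/2}&=\frac1{2t}\sum_\pm\left[(t+s_\pm-f)B(s_\pm,f)+A_\pm-A(f)\right],\\
c_\epsilon&=B(f,f)+\frac2t[\bar A-A(f)],\\
c_1&=B(f,f)+\frac{(2d-4)[\bar A-A(f)]+\frac12\sum_\pm(t+4s_\pm)B(s_\pm,s_\pm)-(t+4f)B(f,f)}{(d-1)t}.\end{aligned}\tag{B.1}$$

At large $t$,

$$B(s,s')=B_0\left[1+(1-2\epsilon)\frac{s+s'}t+\ldots\right]+\left\{\frac{A(s)}t\left[1+\frac{s-s'-4s/d}t+\ldots\right]+(s\leftrightarrow s')\right\},\tag{B.2}$$

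$$B_0=\frac{t^{-\epsilon}}\epsilon\left[1+2\epsilon+\left(4-\frac{\zeta_2}2\right)\epsilon^2+\ldots\right].\tag{B.3}$$

Keeping only the quark terms of $c_1$ gives $\hat c\to-4\epsilon B_0f/t$, which was used in eq. (3.5).

Call the combination $(d-1)c_1+2\epsilon c_\epsilon+c_0-4c_{1/2}$ the weighted sum. The weights add to zero. Let $U_1$ be the one-loop potential, regarded as a function of $f$, $M_S^2$ and $X=\xi M_S$. Substituting eq. (B.2) into eq. (B.1) gives four facts, valid in $d$ dimensions.

1. Terms proportional to $f^2B_0/t^2$ are those of the supersymmetric limit. They are equal in all four functions and cancel in the weighted sum.

2. All four functions have the same $1/t$ tadpole term, with coefficient $2\bar A=\partial U_1/\partial M_S^2$. The tadpole term of $c_B$ has coefficient $\sqrt f(A_+-A_-)=\partial U_1/\partial X$. The terms $fB_0/t$ are also common to the four functions, so the bilinear part of eq. (4.4) has no high-momentum contribution.

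3. The $1/t^2$ tadpole terms of the weighted sum have coefficient
$$8f[\bar A-A(f)]+2\xi\sqrt f(A_+-A_-)=4f\,\partial U_1/\partial f .$$

4. For a flavor with $f=0$, the $B_0/t$ terms of the weighted sum cancel, because $(6-4\epsilon)+(2-4\epsilon)-8(1-\epsilon)=0$. The counterterm for the $\epsilon$-scalar mass adds $2/(\epsilon t)$ to $c_\epsilon$, leaving $4/t$ in the weighted sum. I set the renormalized $\epsilon$-scalar mass to zero at the matching scale, where the $\overline{\rm DR}$ and $\overline{\rm DR}'$ parameters then coincide.

The $n$-dependent counterterms for $g_3$ and the gluino mass replace $B_0$ by $\hat B=B_0-1/\epsilon$ in the inserted loop. Expanding eq. (4.2) at large $t$, this region therefore contributes

$$\frac43a\left(\delta_f\,f\frac\partial{\partial f}+\delta_M\frac\partial{\partial M_S^2}+\delta_X\frac\partial{\partial X}\right)U_1,\tag{B.4}$$

where

$$\delta_f=4J[1-na\hat B],\qquad\delta_M=4J[1-3na\hat B-na],\qquad\delta_X=-4J[1-2na\hat B],\tag{B.5}$$

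and $J[G]={\cal N}\int_1^\infty dt\,t^{-1-\epsilon}G$. Directly,

$$J[1]=\frac1\epsilon+1,\qquad J[\hat B]=-\frac1{2\epsilon^2}+\frac1{2\epsilon}+\frac52 .\tag{B.6}$$

The counterterms for $f$, $M_S^2$ and $X$ multiply the same $d$-dimensional derivatives of $U_1$ and remove the poles. At order $f^2$ these derivatives are finite, and follow from

$$U_1=f^2\left[\frac32-L+\ln M_S^2+P(X/M_S)\right].\tag{B.7}$$

The finite parts of eq. (B.5) then give eq. (4.6).

The treatment of the $\epsilon$-scalar can be tested independently. With a massless gluino, the same integrals give the two-loop squared mass that one heavy squark flavor induces for a light squark:

$$-\frac43a^2\left[\left\langle3c_1^{(0)}+c_0^{(0)}-4c_{1/2}^{(0)}\right\rangle+4\right]=-\frac{16}3a^2\left(\frac{\pi^2}3-2\right).\tag{B.8}$$

The constant $\pi^2/3-2$ is the one found in ref. [19], apart from the convention for $\ln4\pi-\gamma_E$.

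## References

[1] T. Moroi and Y. Okada, Mod. Phys. Lett. A **7**, 187 (1992); Phys. Lett. B **295**, 73 (1992).

[2] K.S. Babu, I. Gogoladze, M.U. Rehman and Q. Shafi, arXiv:0807.3055.

[3] S.P. Martin, arXiv:0910.2732.

[4] P.W. Graham, A. Ismail, S. Rajendran and P. Saraswat, arXiv:0910.3020.

[5] K. Nickel and F. Staub, arXiv:1505.06077.

[6] M.D. Goodsell, K. Nickel and F. Staub, arXiv:1411.0675; F. Staub and W. Porod, arXiv:1703.03267; H. Bahl, J. Braathen, M. Gabelmann and S. Paßehr, arXiv:2503.15645.

[7] R.V. Harlander, P. Kant, L. Mihaila and M. Steinhauser, arXiv:0803.0672; arXiv:1005.5709.

[8] R.V. Harlander, J. Klappert, A.D. Ochoa Franco and A. Voigt, arXiv:1807.03509.

[9] P. Slavich *et al.*, arXiv:2012.15629.

[10] S.P. Martin, arXiv:1709.02397; arXiv:2311.09372.

[11] I. Jack, D.R.T. Jones, S.P. Martin, M.T. Vaughn and Y. Yamada, hep-ph/9407291.

[12] S.P. Martin, arXiv:1310.7553.

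[13] E. Bagnaschi, G.F. Giudice, P. Slavich and A. Strumia, arXiv:1407.4081.

[14] M. Beneke and V.M. Braun, hep-ph/9411229.

[15] K.G. Chetyrkin, B.A. Kniehl and M. Steinhauser, hep-ph/9708255.

[16] P. Meade, N. Seiberg and D. Shih, arXiv:0801.3278; J. Distler and D. Robbins, arXiv:0807.2006; K. Intriligator and M. Sudano, arXiv:0807.3942.

[17] K.G. Chetyrkin and M.F. Zoller, arXiv:1205.2892.

[18] S. Navas *et al.* (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).

[19] K. Agashe and M. Graesser, hep-ph/9801446.
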